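\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\Large\bf Optimal Rate of Upper Semicontinuity of Random Attractors
for Reaction-Diffusion Equations on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random attractors of a superlinear Reaction-Diffusion equation on $\R^n$
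with additive white noise of intensity $\epsilon$ are shown to lie within
distance $\epsilon R(\omega)$ of the deterministic attractor, where $R$ has
Gaussian tails, whenever the limiting equation satisfies the Morse-Smale
transversality condition. For each fixed uniformly smooth nonlinearity, this
condition is proved for an open and dense set of external forces, in every
dimension. The order $\epsilon$ cannot be improved, and without transversality
the convergence can be arbitrarily slow.
\end{abstract}

{\bf Key words.} Stochastic Reaction-Diffusion equation, random attractor,
rate of convergence, generic transversality.

{\bf MSC 2020.} Primary 37L55. Secondary 60H15, 35B41, 37D15.

\section{Introduction}

This paper is concerned with how fast the random attractors
$\A_\epsilon(\omega)$ of the equation
\be\label{rd}
du+(\lambda u-\Delta u)dt=(f(x,u)+g(x))dt+\epsilon h\,dW,\qquad x\in\R^n,
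\ee
approach the global attractor $\A$ of the deterministic equation as
$\epsilon\to0$. Here $\lambda>0$, $g$ and $h$ are functions on $\R^n$, $f$ is a
dissipative nonlinearity growing like $|u|^{p-1}$, and $W$ is a scalar
Brownian motion.

Upper semicontinuity of random attractors goes back to Caraballo, Langa and
Robinson \cite{clr}. The attractors of \eqref{rd} were constructed in
\cite{blw}, and Wang \cite{wan} proved that
$\dist_{L^2}(\A_\epsilon(\omega),\A)\to0$ almost surely. Results of this kind
have since been obtained for non-autonomous equations \cite{wan2} and in
stronger norms such as $L^p$ and $H^1$ \cite{lgl,zha}. They give no rate. The
rates known to us for random attractors under additive white noise assume that
$\A$ is a single point \cite{ck,km,kin}; the H\"older estimate of \cite{sz}
concerns exponential attractors, which are larger sets. The one-sided distance
is the natural one here, since additive noise can collapse an attractor to a
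point \cite{cf}.

More is known for deterministic perturbations. Exponential attraction yields a
H\"older rate \cite{bv}. For Morse-Smale systems, shadowing gives a Lipschitz
rate when there is an inertial manifold \cite{pil,as}. Without such a manifold,
Arrieta, Carvalho and Takaessu \cite{act} reach every H\"older exponent less
than one. On an interval, the Morse-Smale property follows from hyperbolicity
of the equilibria \cite{hen85}. On bounded domains of higher dimension,
Brunovsk\'y and Pol\'a\v{c}ik \cite{bp} proved that it is generic when the whole
nonlinearity $f(x,u)$ may be perturbed; see also \cite{bjr}.

Our main result, Theorem \ref{main}, keeps $f$ fixed. It states that for
uniformly smooth $f$ with $p>2$, and for all $g$ in an open and dense subset
of $L^2(\R^n)$,
\be\label{introrate}
\dist_{L^2\cap L^p}(\A_\epsilon(\omega),\A)\le\epsilon R(\omega)
\quad\mbox{for all }\epsilon>0,
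\ee
where $R$ has Gaussian tails. There is no restriction on $n$ or on the size
of the data. For $f$ merely $C^1$ in $u$ and any real $p>2$, the estimate
holds under a transversality condition (T), which is the linearized form of the
Morse-Smale property. Convergence without a rate is obtained for all $p\ge2$,
with two of the hypotheses of \cite{wan} removed. Theorem \ref{lower} gives a
matching lower bound, and Theorem \ref{slow} shows that the hypotheses of
\cite{wan} alone imply no rate whatever. Uniform smoothness, combined with
the growth conditions of \cite{wan}, forces $p$ to be an even integer, as for
$f=b(x)u-u^3$. We do not know whether (T) is generic in $g$ for less regular $f$.

The main difficulty is the genericity of (T), because a perturbation of $g$
depends neither on $t$ nor on $u$. One has to show that
$\int_\R\zeta\,dt\ne0$ for every nonzero bounded solution $\zeta$ of the
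adjoint equation along a heteroclinic orbit $\xi$. We do so for a dense set of
nowhere differentiable forces. For these, the single identity
$\int\zeta\,dt=0$ implies infinitely many identities
$\int P(x,\xi)\zeta\,dt=0$, and far from the origin the functions $P$ so
obtained are dense. This brings us to the situation of \cite{bp}, whose
scheme we follow from there on.

Section 2 fixes the terminology, and Section 3 contains an abstract theorem on
the rate of convergence. The assumptions on \eqref{rd} are listed in Section 4,
and its solutions are estimated in Section 5. Section 6 proves the genericity
of (T). The main theorem and its sharpness occupy Section 7.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2=L^2(\R^n)$, or to
the Hilbert space $X$ in Sections 2 and 3, and $\|\cdot\|_q$ is the norm of
$L^q(\R^n)$. We write $p'=p/(p-1)$ and $L=\lambda-\Delta$. The value of the
positive constant $c$ may differ at each occurrence.

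\section{Random attractors}

Let $\PP$ be the two-sided Wiener measure and
$\theta_t\omega=\omega(\cdot+t)-\omega(t)$. We work on a $\theta$-invariant
set $\Omega$ of full measure on which $\omega(t)/t\to0$ as $|t|\to\infty$. Put
\[
M_t(\omega)=\sup_{0\le s\le t}|\omega(s)|.
\]
A random variable $R$ has \emph{Gaussian tails} if $\EE e^{cR^2}<\infty$ for
some $c>0$. This is the case for $M_t$. Let $X$ be a separable Hilbert space
and $\dist(B_1,B_2)=\sup_{x\in B_1}\inf_{y\in B_2}\|x-y\|$. A subscript on
$\dist$ indicates another norm.

\begin{defn}
A continuous random dynamical system is a measurable map
$\Psi:\R^+\times\Omega\times X\to X$, continuous in the last variable, with
$\Psi(0,\omega,x)=x$ and
$\Psi(t+s,\omega,x)=\Psi(t,\theta_s\omega,\Psi(s,\omega,x))$.
\end{defn}

\begin{defn}
A family of sets $B(\omega)\subseteq X$ is tempered if
$\sup\{\|x\|:x\in B(\theta_{-t}\omega)\}=o(e^{\delta t})$ as $t\to\infty$,
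for all $\delta>0$ and $\omega\in\Omega$. A random attractor of $\Psi$ is a
measurable tempered family of nonempty compact sets $K(\omega)$ such that
$\Psi(t,\omega,K(\omega))=K(\theta_t\omega)$ and
$\dist(\Psi(t,\theta_{-t}\omega,B(\theta_{-t}\omega)),K(\omega))\to0$ as
$t\to\infty$ for each tempered $B$.
\end{defn}

The global attractor of a deterministic semigroup is the compact invariant set
attracting all bounded sets. It is Lyapunov stable, and it is the union of the
bounded complete orbits \cite{bv}.

\section{Convergence rate of random attractors}

Let $\Phi$ be a continuous semigroup on $X$ with global attractor $\A$. For
$\epsilon>0$, let $\Phi_\epsilon$ be a continuous random dynamical system with
random attractor $\A_\epsilon$. Write
\[
S=\Phi(1),\qquad d(x)=\dist(\{x\},\A),\qquad
d_\epsilon(\omega)=\dist(\A_\epsilon(\omega),\A).
\]
We assume that there are positive constants $\kappa$, $c$ and $c_t$ such that,
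for all $x,t,\omega,\epsilon$,
\begin{align}
\|\Phi(t)x\|&\le e^{-\kappa t}\|x\|+c,\label{a1}\\
\|\Phi_\epsilon(t,\omega,x)-\Phi(t)x\|&\le c_t\,\epsilon M_t(\omega).\label{a2}
\end{align}
To obtain a rate, we assume in addition that, for some linear operator $E$
with $\|E\|<1$,
\be\label{a3}
S\in C^1(X,X)\quad\mbox{and}\quad DS(x)-E\ \mbox{ is compact for every }x,
\ee
and that the following condition holds.
\begin{itemize}
\item[(T)] If $(\xi_k)_{k\in\Z}$ is an orbit of $S$ in $\A$, then the only
bounded sequence satisfying $\zeta_k=DS(\xi_k)^*\zeta_{k+1}$ for all $k\in\Z$
is zero.
\end{itemize}
Expressing hyperbolicity and transversality through the adjoint equation is
classical \cite{man,pal}. We use only the form (T), and first make it
quantitative.

\begin{lem}\label{dual}
Suppose \eqref{a3} and {\rm(T)} hold. Then there is an integer $N\ge1$ with
the following property. If
\be\label{pseudo}
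d(x_k)\le1/N\quad\mbox{and}\quad\|x_k-Sx_{k-1}\|\le1/N\quad\mbox{for all }k\in\Z,
\ee
then every sequence $(\zeta_k)$ in $X$ satisfies
\be\label{dualest}
\|\zeta_0\|\le\frac14\max_{|k|\le N}\|\zeta_k\|
+N\max_{-N\le k<N}\|\zeta_k-DS(x_k)^*\zeta_{k+1}\|.
\ee
\end{lem}

\begin{proof}
Otherwise there are counterexamples $x^N,\zeta^N$ for every $N$. Normalize
them by $\max_{|k|\le N}\|\zeta^N_k\|=1$. Then $\|\zeta_0^N\|>1/4$, and the
last maximum in \eqref{dualest} is less than $1/N$. Along a diagonal
subsequence, $x^N_k\to\xi_k\in\A$ and $\zeta^N_k\rightharpoonup\zeta_k$ for
each $k$. The sequence $(\xi_k)$ is an orbit and
$\zeta_k=DS(\xi_k)^*\zeta_{k+1}$, so $\zeta_k=0$ by (T). By compactness,
$(DS(\xi_k)-E)^*\zeta^N_{k+1}\to0$ in norm. Therefore the numbers
$l_k=\limsup_N\|\zeta_k^N\|\le1$ satisfy $l_k\le\|E\|\,l_{k+1}$. This gives
$l_0=0$, a contradiction.
\end{proof}

\begin{lem}\label{stab}
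Suppose \eqref{a3} and {\rm(T)} hold. Then there is $\delta_1>0$ such that
\[
d(S^{mN}x)\le2N\,2^{-m}d(x)\quad\mbox{whenever }d(x)\le\delta_1
\mbox{ and }m=1,2,\dots
\]
\end{lem}

\begin{proof}
Given a sequence with \eqref{pseudo}, let
$(\cL w)_k=w_k-DS(x_{k-1})w_{k-1}$, and write $|w|_1=\sum_k\|w_k\|$.
Consider all sequences $\cL w+r$, where $w$ is supported in $[-N,N-1]$, $r$ is
supported in $[-N,N]$, $|w|_1\le N$ and $|r|_1\le1/4$. They form a convex,
weakly compact subset of $X^{2N+1}$, whose support function is the right-hand
side of \eqref{dualest}. By the Hahn-Banach theorem, this set contains every
sequence supported at $k=0$ of norm at most one. Translating and adding, we
can write any sequence $b$ supported in $[-iN,iN]$ as
\be\label{split}
b=\cL w+r,\qquad|w|_1\le N|b|_1,\qquad|r|_1\le\tfrac14|b|_1,
\ee
with $w$ supported in $[-(i+1)N,(i+1)N-1]$ and $r$ in $[-(i+1)N,(i+1)N]$.

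Since $\A$ is compact, there is $\delta_0\in(0,1/N]$ such that
\be\label{taylor}
\|Sy-S(y-v)-DS(y)v\|\le\frac{\|v\|}{4N}
\quad\mbox{if }d(y)\le\delta_0,\ \|v\|\le\delta_0.
\ee
By Lyapunov stability, choose $\delta_1\le\delta_0/(4N)$ such that
$d(x)\le\delta_1$ implies $d(S^kx)\le\delta_0/2$ for $k\ge0$.

Let $\delta=d(x)\le\delta_1$, and let $(\xi_k)$ be an orbit in $\A$ with
$\|x-\xi_0\|=\delta$. Put $x_k^0=\xi_k$ for $k<0$ and $x^0_k=S^kx$ for
$k\ge0$. We construct sequences $x^i$ whose defects
$b_k^i=x_k^i-Sx_{k-1}^i$ are supported in $[-iN,iN]$, and for which
\[
|b^i|_1\le2^{-i}\delta,\qquad|x^i-x^0|_1\le2N\delta(1-2^{-i}).
\]
These properties hold for $i=0$. If they hold for $i$, then
$d(x_k^i)\le\delta_0$ and $x^i$ satisfies \eqref{pseudo}. Decompose $b^i$ by
\eqref{split} along $x^i$, and set $x^{i+1}=x^i-w$. Then
\[
b_k^{i+1}=r_k+Sx^i_{k-1}-S(x^i_{k-1}-w_{k-1})-DS(x^i_{k-1})w_{k-1}.
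\]
By \eqref{split} and \eqref{taylor}, $|b^{i+1}|_1\le\frac12|b^i|_1$, and the
other properties follow from \eqref{split}.

The sequences $x^i$ converge to a bounded complete orbit, which lies in $\A$.
The entry of index $mN$ changes only at the steps $i\ge m$, hence by at most
$\sum_{i\ge m}N2^{-i}\delta=2N2^{-m}\delta$.
\end{proof}

\begin{thm}\label{abstract}
Suppose \eqref{a1}--\eqref{a2} hold. Then $d_\epsilon(\omega)\to0$ as
$\epsilon\to0$ for every $\omega\in\Omega$. If \eqref{a3} and {\rm(T)} also
hold, there is a finite random variable $R_0$ with Gaussian tails such that
$d_\epsilon(\omega)\le\epsilon R_0(\omega)$ for all $\epsilon>0$ and
$\omega\in\Omega$.
\end{thm}

\begin{proof}
By \eqref{a1}, there is $c_0$ with $d(\Phi(T)x)\le\frac14d(x)+c_0$ for all
$x$ and all large $T$. The bounded set $\{d\le4c_0\}$ is attracted by $\A$.
Thus, given $\eta>0$, for all large $T$ we have
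\be\label{half}
d(\Phi(T)x)\le\max\{\tfrac12d(x),\eta\}\quad\mbox{for all }x\in X.
\ee
By invariance and \eqref{a2},
$d_\epsilon(\omega)\le\frac12d_\epsilon(\theta_{-T}\omega)+\eta
+c_T\epsilon M_T(\theta_{-T}\omega)$. Iterating this and using the
temperedness of $\A_\epsilon$, we get
\[
d_\epsilon(\omega)\le2\eta+\epsilon R_0(\omega),\qquad
R_0(\omega)=2c_T\sum_{k\ge1}2^{-k}M_T(\theta_{-kT}\omega).
\]
The series converges on $\Omega$, and $R_0$ has Gaussian tails by Jensen's
inequality. Letting $\epsilon\to0$ and then $\eta\to0$ proves the first
assertion. For the second, take $\eta=\delta_1/2$ and $T=mN$ with $m$ large.
Lemma \ref{stab} covers the points with $d(x)\le\delta_1$, so \eqref{half}
then holds with $\eta$ replaced by $0$.
\end{proof}

Unlike the criterion of \cite{wan}, this theorem does not need precompactness
of $\bigcup_\epsilon\A_\epsilon(\omega)$. That hypothesis is replaced by the
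uniformity in $x$ of \eqref{a2}.

\section{Stochastic Reaction-Diffusion equations on $\R^n$}

From now on $p\ge2$, $g\in L^2$ and $h\in H^2(\R^n)\cap W^{2,p}(\R^n)$. The
functions $f$ and $a=\partial f/\partial s$ are continuous on
$\R^n\times\R$, and we always assume
\begin{align}
f(x,s)s&\le-\alpha_1|s|^p+\psi_1(x),\label{f1}\\
|f(x,s)|&\le\alpha_2|s|^{p-1}+\psi_2(x),\label{f2}\\
a(x,s)&\le\beta,\label{f3}
\end{align}
with $\alpha_1,\alpha_2,\beta>0$, $\psi_1\in L^1\cap L^\infty$ and
$\psi_2\in L^2\cap L^{p'}$. For the rate we need
\be\label{f4}
p>2,\qquad|a(x,s)|\le\alpha_3|s|^{p-2}+\psi_4(x),\qquad
\psi_4\in L^r,\quad r=\frac p{p-2}.
\ee
The theorem of \cite{wan} assumes that $f$ is smooth and satisfies
\eqref{f1}--\eqref{f3}, condition \eqref{f4} or its analogue for $p=2$, and
$|\nabla_xf(x,s)|\le\psi_3(x)$ with $\psi_3\in L^2$. We never use the last
condition. For genericity we need smoothness in the following uniform sense:
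\be\label{f5}
f\in C^\infty(\R^n\times\R),\quad\mbox{and}\quad
\sup_{x\in\R^n,\ |s|\le\rho}|\partial_s^jf(x,s)|<\infty
\quad\mbox{for all }j\ge0,\ \rho>0.
\ee
For instance, \eqref{f1}--\eqref{f5} hold for
$f=-s^{p-1}+\sum_{j\le p-2}b_j(x)s^j$, with $p\ge4$ even and
$b_j\in C_c^\infty(\R^n)$.

The substitution $v=u-\epsilon\omega(t)h$ turns \eqref{rd} into
\be\label{veq}
v_t+Lv=f(x,v+\epsilon\omega(t)h)+g-\epsilon\omega(t)Lh,\qquad v(0)=u_0.
\ee
The next result is the semilinear autonomous case of the results of Krause
and Wang \cite{kw}; see also \cite{blw}. Those papers subtract an
Ornstein-Uhlenbeck process instead of $\omega$, which leads to the same $u$.
The set $\Omega$ does not depend on $\epsilon$.

\begin{prop}
Suppose \eqref{f1}--\eqref{f3} hold. For $\epsilon\ge0$, $\omega\in\Omega$ and
$u_0\in L^2$, problem \eqref{veq} has a unique solution, which belongs to
$C([0,T],L^2)\cap L^2(0,T;H^1)\cap L^p(0,T;L^p)$ for all $T$ and satisfies the
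energy equation. The formula
$\Phi_\epsilon(t,\omega,u_0)=v(t)+\epsilon\omega(t)h$ defines a continuous
random dynamical system on $L^2$ with a random attractor $\A_\epsilon$. For
$\epsilon=0$ it defines a semigroup $\Phi$ with a global attractor $\A$.
\end{prop}

The usual energy estimates, with \eqref{f1} and \eqref{f3}, give
\begin{align}
\|\Phi(t)u_0\|&\le e^{-\lambda t/2}\|u_0\|+c(1+\|g\|),\label{diss}\\
\|\Phi_\epsilon(t,\omega,u_0)-\Phi_\epsilon(t,\omega,\tilde u_0)\|
&\le e^{\beta t}\|u_0-\tilde u_0\|.\label{lip}
\end{align}
We use the notation of Section 3 with $X=L^2$ and $E=e^{-L}$, and write $S_g$
and $\A^g$ when the force varies.

\section{Uniform estimates of solutions}

We begin with a pointwise estimate that is linear in $\epsilon$. Let
$\bar h=L^{-1}|Lh|$. Since $L^{-1}$ is convolution with a positive integrable
kernel, $|h|\le\bar h$ and $\bar h\in H^2\cap L^p$.

\begin{lem}\label{comp}
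Suppose \eqref{f1}--\eqref{f3} hold and $\epsilon\ge0$. Let
$u(t)=\Phi_\epsilon(t,\omega,u_0)$, and let $\tilde u$ solve the deterministic
equation with force $\tilde g\in L^2$ and initial value $\tilde u_0$. Then,
for all $t\ge0$, almost everywhere in $\R^n$,
\[
|u(t)-\tilde u(t)|\le e^{\beta t}\Big(e^{-tL}|u_0-\tilde u_0|
+L^{-1}|g-\tilde g|+2\epsilon M_t(\omega)\bar h\Big).
\]
\end{lem}

\begin{proof}
Fix $T>0$, let $m=\epsilon M_T(\omega)$, and define on $[0,T]$
\[
w=u-\tilde u-\epsilon\omega(t)h,\qquad
\bar w=e^{\beta t}\big(e^{-tL}|u_0-\tilde u_0|+L^{-1}|g-\tilde g|+2m\bar h\big)-m\bar h.
\]
Then $\bar w\ge m\bar h$, $w(0)\le\bar w(0)$, and
\begin{align*}
w_t+Lw&=f(x,u)-f(x,\tilde u)+g-\tilde g-\epsilon\omega(t)Lh,\\
\bar w_t+L\bar w&\ge\beta(\bar w+m\bar h)+|g-\tilde g|+m|Lh|.
\end{align*}
Where $w>\bar w$ we have $0<u-\tilde u\le w+m\bar h$, and therefore
$f(x,u)-f(x,\tilde u)\le\beta(w+m\bar h)$ by \eqref{f3}. The function
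$(w-\bar w)^+$ lies in $L^2(0,T;H^1)$ and is bounded by $|w|$, so it is an
admissible test function. Testing the difference of the two relations with it
gives $\frac d{dt}\|(w-\bar w)^+\|^2\le2\beta\|(w-\bar w)^+\|^2$. Hence
$w\le\bar w$, and in the same way $-w\le\bar w$. Now take $t=T$.
\end{proof}

Next we verify \eqref{a3}. For two solutions $u,\tilde u$ put
\be\label{pot}
V=\int_0^1a(x,\tilde u+\tau(u-\tilde u))\,d\tau,\quad\mbox{so that}\quad
f(x,u)-f(x,\tilde u)=V(u-\tilde u).
\ee

\begin{lem}\label{diff}
Suppose \eqref{f1}--\eqref{f4} hold. Then
$S_gu_0-S_g\tilde u_0=U(u_0,\tilde u_0,g)(u_0-\tilde u_0)$, where $U$ is a
norm continuous map from $(L^2)^3$ to the bounded operators on $L^2$, and
$U-E$ is compact. In particular, \eqref{a3} holds, and
$DS_g(u_0)=U(u_0,u_0,g)$ is continuous in $(u_0,g)$.
\end{lem}

\begin{proof}
Let $Q=(0,1)\times\R^n$. For bounded $V\le\beta$, the evolution operator
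$U_V(t,s)$ of $w_t+Lw=Vw$ satisfies
\be\label{dom}
|U_V(t,s)w|\le e^{\beta(t-s)}e^{-(t-s)L}|w|.
\ee
Write $U_V=U_V(1,0)$, and let $V_1,V_2\in L^r(Q)$ be two such potentials.
Since $1/r+1/p=1/p'$, Duhamel's formula shows that $U_{V_1}-U_{V_2}$ has norm
at most $e^\beta\|V_1-V_2\|_{L^r(Q)}$ from $L^p$ to $L^{p'}$. By \eqref{dom},
its norm from $L^{p'}$ to $L^p$ is at most $c$. The Riesz-Thorin theorem gives
\[
\|U_{V_1}-U_{V_2}\|_{L^2\to L^2}\le c\|V_1-V_2\|_{L^r(Q)}^{1/2}.
\]
Thus $V\mapsto U_V$ extends continuously to all $V\in L^r(Q)$ with
$V\le\beta$. Put $V_j=\max\{V,-j\}1_{|x|<j}$. The operator
\[
U_{V_j}-E=\int_0^1e^{-(1-s)L}V_j(s)U_{V_j}(s,0)\,ds
\]
is compact, because $e^{-tL}1_{|x|<j}$ is Hilbert-Schmidt for $t>0$. So
$U_V-E$ is compact too.

Now let $V$ be given by \eqref{pot}, for two deterministic solutions with
force $g$. By \eqref{f3} and \eqref{f4}, $V\le\beta$ and $V\in L^r(Q)$. The
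difference $w=u-\tilde u$ solves $w_t+Lw=V_jw+(V-V_j)w$, and
$(V-V_j)w\to0$ in $L^{p'}(Q)$. Duhamel's formula yields $w(1)=U_Vw(0)$.

By \eqref{f4}, $V\in L^r(Q)$ depends continuously on $u,\tilde u\in L^p(Q)$.
It remains to show that $u\in L^p(Q)$ depends continuously on $(u_0,g)$. By
\eqref{f3}, the dependence is continuous in
$C([0,1],L^2)\cap L^2(0,1;H^1)$. By the energy equation,
$\int_Q(\psi_1-f(x,u)u)$ is then continuous. It is the sum of
$\alpha_1\int_Q|u|^p$ and $\int_Q(\psi_1-f(x,u)u-\alpha_1|u|^p)$. Both terms
are lower semicontinuous by \eqref{f1} and Fatou's lemma, so both are
continuous. Convergence in measure together with convergence of the norms
gives convergence in $L^p(Q)$.
\end{proof}

Under \eqref{f1}--\eqref{f4} we may now define
\[
\G=\{g\in L^2:\ S_g\mbox{ satisfies (T)}\}.
\]
This set depends only on $\lambda$ and $f$.

\begin{lem}\label{open}
Suppose \eqref{f1}--\eqref{f4} hold. Then $\G$ is open in $L^2$.
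\end{lem}

\begin{proof}
Let $g_j\to g\in\G$. By Lemma \ref{comp}, the corresponding semigroups
converge uniformly on $L^2$ at each fixed time. The attractors $\A^{g_j}$ are
invariant and, by \eqref{diss}, uniformly bounded. Hence
$\dist(\A^{g_j},\A^g)\to0$. Suppose $g_j\notin\G$ for all $j$. Take an orbit
$(\xi_k^j)$ of $S_{g_j}$ and a sequence $(\zeta_k^j)$ violating (T), scaled
and shifted so that $\sup_k\|\zeta^j_k\|=1$ and $\|\zeta_0^j\|\ge1/2$. For
large $j$ the orbit satisfies \eqref{pseudo} for $S_g$, and \eqref{dualest}
gives
\[
\tfrac12\le\tfrac14+N\sup_k\|DS_{g_j}(\xi^j_k)-DS_g(\xi_k^j)\|.
\]
The supremum tends to zero by Lemma \ref{diff} and the compactness of $\A^g$,
a contradiction.
\end{proof}

\section{Genericity of the transversality condition}

In this section \eqref{f1}--\eqref{f5} are assumed, and we prove that $\G$ is
dense. We first collect some facts that hold for every $g\in L^2\cap L^\infty$.

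Let $Y=L^2\cap C_0(\R^n)$, with norm $\|\cdot\|+\|\cdot\|_\infty$. A set that
is precompact in $L^2$ and bounded in $W^{1,\infty}$ is precompact in $Y$.
Lemma \ref{comp}, with $\tilde u=0$ and $\tilde g=-f(\cdot,0)$, shows that
$\A$ is bounded in $L^\infty$. By the variation of constants formula, $\A$ is
bounded in $H^1\cap W^{1,\infty}$, and hence compact in $Y$. On $\A$ the
standard regularity theory \cite[Chapter 3]{hen} applies. In particular, along
a complete solution $\xi$ in $\A$, the energy
\[
\mathcal E(u)=\int_{\R^n}\Big(\tfrac12|\nabla u|^2+\tfrac\lambda2u^2
-\int_0^uf(x,s)ds-gu\Big)dx
\]
is bounded and has derivative $-\|\xi_t\|^2$. So the fixed points of $S$ are
the equilibria, and
\be\label{energy}
\sum_k\|\xi(k+1)-\xi(k)\|^2\le\int_\R\|\xi_t\|^2dt\le c.
\ee
The sequences in (T) are the values at integer times of the solutions of
\be\label{adj}
-\zeta_t+L\zeta=a(x,\xi)\zeta,\qquad t\in\R.
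\ee
By \eqref{dom}, these satisfy
\be\label{adjest}
\|\zeta(t)\|\le e^{\beta(s-t)}\|\zeta(s)\|\quad(t\le s),\qquad
\|\zeta(t)\|_\infty\le c\|\zeta(t+1)\|.
\ee

At an equilibrium $e$, the operator $D=DS(e)=\exp(a(\cdot,e)-L)$ is
self-adjoint and nonnegative. By Lemma \ref{diff}, its spectrum above
$\|E\|$ consists of isolated eigenvalues of finite multiplicity. We call $e$
hyperbolic if $1$ is not one of them. In that case
\[
\|w\|^2-2\|Dw\|^2+\|D^2w\|^2=\|(I-D^2)w\|^2\ge c\|w\|^2.
\]
Hence there is $\delta>0$ such that
\be\label{three}
\|w\|^2+\|D_2D_1w\|^2\ge(2+\delta)\|D_1w\|^2
\quad\mbox{whenever }\|D_i-D\|<\delta,\ i=1,2.
\ee
We combine this with the discrete maximum principle. If $0\le n_k\le C$ and
$n_{k-1}+n_{k+1}\ge(2+\delta)n_k$ for $k_1<k<k_2$, then
\be\label{maxp}
n_k\le C(\vartheta^{k-k_1}+\vartheta^{k_2-k})\quad\mbox{for }k_1\le k\le k_2,
\ee
where $\vartheta\in(0,1)$ solves $\vartheta+\vartheta^{-1}=2+\delta$.

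In the next five lemmas, $\xi$ is a complete solution in $\A$ such that
$\xi(k)$ converges to hyperbolic equilibria $e_\pm$ as $k\to\pm\infty$, and
$\zeta$ is a nonzero solution of \eqref{adj} that is bounded in $L^2$.

\begin{lem}\label{asym}
We have $e_-\ne e_+$, and there is $\gamma>0$ such that
\be\label{decay}
\|\zeta(t)\|_Y+\|\xi(t)-e_\pm\|_Y\le ce^{-\gamma|t|}\quad\mbox{for }\pm t\ge0.
\ee
Moreover, $A_+=a(\cdot,e_+)-L$ has an eigenvalue $\nu>0$ and an eigenfunction
$\chi\neq0$ such that $e^{\nu t}\zeta(t)\to\chi$ in $Y$ as $t\to+\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{diff} and \eqref{three}, we can apply \eqref{maxp} to
$\|\zeta(k)\|^2$ and to $\|\xi(k)-e_\pm\|^2$ for large $\pm k$. With
\eqref{adjest} and Lemma \ref{comp}, this gives \eqref{decay}. If $e_-=e_+$,
the energy is constant and $\xi\equiv e_+$. Then \eqref{maxp} applies for all
$k_1,k_2$ and gives $\zeta=0$, which is excluded.

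Let $\nu$ be the supremum of all $\sigma$ with $\|\zeta(t)\|=O(e^{-\sigma t})$
as $t\to+\infty$. By \eqref{decay} and \eqref{adjest},
$\gamma\le\nu\le\beta$. Choose $0<\delta<\gamma/2$ so that the spectrum of
$A_+$ meets $[\nu-2\delta,\nu+2\delta]$ at most in $\nu$. We have
\[
\zeta_t=-A_+\zeta-\varrho,\qquad
\varrho=(a(\cdot,\xi)-a(\cdot,e_+))\zeta,\qquad
\|\varrho(t)\|_Y=O(e^{-(\nu+\delta)t}),
\]
and so
\be\label{duh}
\zeta(t)=e^{(T-t)A_+}\zeta(T)+\int_t^Te^{(s-t)A_+}\varrho(s)\,ds,\qquad t\le T.
\ee
Letting $T\to\infty$, we see that the spectral component of $\zeta(t)$ below
$\nu$ is $O(e^{-(\nu+\delta)t})$. The other components are finite dimensional.
Integration forward in time gives the same bound for the component above
$\nu$, and shows that the component at $\nu$ is
$e^{-\nu t}\chi+O(e^{-(\nu+\delta)t})$ with $A_+\chi=\nu\chi$. By the
definition of $\nu$, $\chi\ne0$. Finally, \eqref{duh} with $T=t+1$ turns
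convergence in $L^2$ into convergence in $Y$.
\end{proof}

We now choose the forces. Let
\[
\phi(x)=e^{-|x|^2}\sum_{k\ge1}2^{-5k/2}\cos(2^kx_1).
\]
The second derivative of the series is a Weierstrass function, which is
H\"older continuous of order $1/2$ and nowhere differentiable \cite{har}.
Thus $\phi$ and all its derivatives in $x'=(x_2,\dots,x_n)$ belong to
$C^{2,1/2}$, while $\phi$ is not $C^3$ on any open set. For the rest of this
section,
\be\label{rough}
g=L\phi-f(\cdot,0)+e^{-L}g_0,\qquad g_0\in L^2.
\ee
These forces are bounded and form a dense subset of $L^2$. The function
$\eta=\xi-\phi$ solves
\[
\eta_t+L\eta=f(x,\phi+\eta)+g_1,\qquad g_1=e^{-L}g_0-f(\cdot,0)\in C^\infty.
\]
Interior $L^q$ and Schauder estimates place $\eta$ in the parabolic H\"older
class of order $2+\frac12$. The right-hand side is then in this class, so
$\eta$ is of order $4+\frac12$. The argument can be repeated after each
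differentiation in $t$ or $x'$, and it applies to \eqref{adj} as well.
Consequently,
\be\label{reg}
\partial_t^j\partial_{x'}^\alpha\eta\ \mbox{ and }\
\partial_t^j\partial_{x'}^\alpha\zeta\ \mbox{ belong to }C^4(\R\times\R^n)
\quad\mbox{for all }j,\alpha.
\ee
Locally uniformly in $x$, all these derivatives of $\eta$ are bounded in $t$,
and those of $\zeta$ are $O(e^{-\gamma|t|})$.

Let $\cP$ be the linear space of all $P\in C^\infty(\R^n\times\R)$ such that
\[
\int_\R P(x,\xi(t,x))\,\zeta(t,x)\,dt=0\quad\mbox{for all }x\in\R^n.
\]
A prime on a function of $(x,s)$ denotes $\partial/\partial s$. The following
lemma is the key step. Its use of roughness is analogous to that in the rough
path proof of H\"ormander's theorem \cite{hp}.

\begin{lem}\label{closure}
If $P\in\cP$, then $P'$, $(aP)'$ and $(aa'P)'$ belong to $\cP$.
\end{lem}

\begin{proof}
For any smooth $P$ and $y,z\in\R$, put $\widehat P=P(x,y+\eta(t,x))$ and
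\[
F_P(x,y)=\int_\R\widehat P\zeta\,dt,\qquad
N_P(x,y,z)=\int_\R\big(\widehat{P'}f(x,z+\eta)+\widehat P\,a(x,z+\eta)\big)\zeta\,dt.
\]
Thus $P\in\cP$ means that $F_P$ vanishes on the graph $y=\phi(x)$. Note that
\be\label{rules}
\partial_yF_P=F_{P'},\qquad\partial_yN_P=N_{P'},\qquad
(\partial_zN_P)(x,y,y)=F_{(aP)'}(x,y).
\ee
Let $\partial$ denote $\partial/\partial x_1$ with $y,z$ fixed. Call a function
of $(x,y)$ or $(x,y,z)$ \emph{regular} if it is $C^3$ together with all its
derivatives in $y$ and $z$. By \eqref{reg}, $F_P$, $\partial F_P$, $N_P$ and
$\partial N_P$ are regular. Write $F\approx0$ if
$(\partial_y^jF)(x,\phi(x))=0$ for all $x$ and all $j\ge0$. We use three rules.

(a) \emph{If $F(x,y)$ is regular and vanishes on the graph, then
$F\approx0$.} Indeed, if $\partial_yF\ne0$ at a point of the graph, the
implicit function theorem makes $\phi$ of class $C^3$ on an open set. So
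$\partial_yF$ vanishes on the graph, and we iterate.

(b) \emph{If $F\approx0$ and all $\partial_y^jF$ are $C^1$, then
$\partial F\approx0$.} This is the chain rule.

(c) \emph{If $Z(x,y,z)$ is regular and $Z(x,y,\phi(x))\approx0$, then
$(\partial_zZ)(x,\phi,\phi)=0$.} This follows by applying (a) to $Z(x,y,y)$,
since $(\partial_yZ)(x,\phi,\phi)=0$.

The equations for $\eta$ and $\zeta$ can be written as
\be\label{second}
\partial^2\eta=\eta^\flat-f(x,\phi+\eta),\qquad
\partial^2\zeta=\zeta^\flat-a(x,\phi+\eta)\zeta,
\ee
where $\eta^\flat=\eta_t+\lambda\eta-\Delta_{x'}\eta-g_1$ and
$\zeta^\flat=-\zeta_t+\lambda\zeta-\Delta_{x'}\zeta$ are $C^4$ by \eqref{reg}.
Hence, for every smooth $P$,
\be\label{d2}
\partial^2F_P(x,y)=Z_P(x,y)-N_P(x,y,\phi(x)),
\ee
with the regular function
\[
Z_P=\int_\R\Big[\big(\widehat{\partial^2P}+2\widehat{\partial P'}\,\partial\eta
+\widehat{P''}(\partial\eta)^2\big)\zeta+2\,\partial\widehat P\,\partial\zeta
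+\widehat{P'}\eta^\flat\zeta+\widehat P\zeta^\flat\Big]dt.
\]
Now let $P\in\cP$. By (a), $F_P\approx0$, so $P'\in\cP$. By (b),
$\partial^2F_P\approx0$ and $\partial^3F_P\approx0$. Applying (c) to
\eqref{d2} and using \eqref{rules}, we get $(aP)'\in\cP$.

We differentiate \eqref{d2} once more. The terms in the integrand of
$\partial Z_P$ that contain $\partial^2\eta$ or $\partial^2\zeta$ add up to
$2\,\partial(\widehat{P'}\zeta)\,\partial^2\eta+2\,\partial\widehat P\,\partial^2\zeta$.
All other terms give regular functions. By \eqref{second},
\[
\partial^3F_P=\widetilde Z_P(x,y)-2\widetilde N_P(x,y,\phi)
-(\partial N_P)(x,y,\phi)-\partial\phi\cdot(\partial_zN_P)(x,y,\phi),
\]
where $\widetilde Z_P$ is regular, and so is
\[
\widetilde N_P(x,y,z)=\int_\R\big(\partial(\widehat{P'}\zeta)f(x,z+\eta)
+\partial\widehat P\,a(x,z+\eta)\zeta\big)dt.
\]
We already know that $(a\,\partial_s^jP)'\in\cP$ for all $j$. By \eqref{rules},
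$(\partial_zN_P)(x,y,\phi)\approx0$. We can therefore drop the term containing
$\partial\phi$ and apply (c) to the rest. It follows that
$2J+\partial F_{(aP)'}$ vanishes on the graph, where
\[
J(x,y)=(\partial_z\widetilde N_P)(x,y,y)
=\int_\R\big(\partial(\widehat{P'}\zeta)\,\widehat a
+\partial\widehat P\,\widehat{a'}\zeta\big)dt
=\partial F_{aP'}+F_{P_1}
\]
and $P_1=a'\,\partial P-P'\,\partial a$. Since $(aP)'\in\cP$, we have
$\partial F_{(aP)'}\approx0$. So the regular function $J$ vanishes on the
graph. By (a), (b) and \eqref{d2},
\[
\partial J=Z_{aP'}+\partial F_{P_1}-N_{aP'}(x,y,\phi)\approx0.
\]
Rule (c) gives $(a^2P')'\in\cP$. Finally,
$(aa'P)'=(a(aP)')'-(a^2P')'\in\cP$.
\end{proof}

\begin{lem}\label{far}
If $\int_\R\zeta\,dt=0$, then there is a ball $B\subset\R^n$ such that
\[
\int_\R\varphi(\xi(t,x))\,\zeta(t,x)\,dt=0
\quad\mbox{for all }x\in B\mbox{ and }\varphi\in C(\R).
\]
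\end{lem}

\begin{proof}
Let $\mathcal B$ be the space of smooth functions $b(x,s)$ for which the
operator $T_bP=(bP)'$ maps $\cP$ into itself. We have
$T_{b_1}T_{b_2}-T_{b_2}T_{b_1}=T_{[b_1,b_2]}$ with
$[b_1,b_2]=b_1b_2'-b_1'b_2$, so $\mathcal B$ is a Lie algebra. By Lemma
\ref{closure} it contains $1$, $a$ and $aa'$, and hence it is closed under
$b\mapsto b'=[1,b]$. Expanding the brackets gives
\[
[[b_1,b_2],b]'-[b_1,[b_2',b]]+[b_2,[b_1',b]]=-2(b_1'b_2''-b_1''b_2')\,b,
\]
a case of the Wronskian identity for vector fields on the line \cite{raz}.
Therefore $\mathcal B$ is stable under multiplication by
\[
\Theta_0=a'(aa')''-a''(aa')'.
\]
Since $\Theta_0'b=(\Theta_0b)'-\Theta_0b'$, it is also stable under
multiplication by any $s$-derivative $\Theta$ of $\Theta_0$. In particular,
all powers of $\Theta$ lie in $\mathcal B$. By assumption $1\in\cP$, so
\be\label{powers}
\Theta^j\Theta'\in\cP\quad\mbox{for all }j\ge0.
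\ee

Choose points $x_j$ with $|x_j|\to\infty$ and
$|\psi_1(x_j)|+|\psi_2(x_j)|\to0$. By \eqref{f5}, we may assume that
$f(x_j,\cdot)\to f_\infty$ in $C^\infty_{loc}(\R)$. By \eqref{f1} and
\eqref{f2},
\[
\alpha_1|s|^p\le-f_\infty(s)s\le\alpha_2|s|^p.
\]
Thus $p$ is an even integer, and $f_\infty'(s)=\mu s^q+O(s^{q+1})$ with
$\mu\neq0$ and $q=p-2\ge2$. The limit of $\Theta_0(x_j,s)$ is then
\[
\mu^3q^2(2q-1)(q-1)s^{3q-4}+O(s^{3q-3}).
\]
Take $\Theta=\partial_s^{3q-5}\Theta_0$. There is $\delta>0$ such that
$\Theta'(x_j,s)\neq0$ for $|s|\le\delta$ and all large $j$. Since $\A$ is
compact in $Y$, $\sup_t|\xi(t,x)|\to0$ as $|x|\to\infty$. Hence, on a small
ball $B$ around some $x_j$, we have $|\xi(t,x)|\le\delta$ for all $t$, and
$\Theta'(x,s)\ne0$ for $|s|\le\delta$. For $x\in B$, the functions
$(\Theta^j\Theta')(x,\cdot)$ span a dense subspace of $C[-\delta,\delta]$, by
the Weierstrass theorem. The lemma now follows from \eqref{powers}.
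\end{proof}

The next lemma is in the spirit of the analysis of singular nodal sets in
\cite{hl,bjr}. It uses Poon's theorem \cite[Theorem 1.1]{poo}: if
$w_t=\Delta w+V_0w$ on $(t_1,\infty)\times\R^n$, with $V_0$, $w$ and
$\nabla w$ bounded, and $w$ vanishes to infinite order in $(t,x)$ at one
point, then $w\equiv0$.

\begin{lem}\label{simple}
Let $w=\xi-e_+$. For almost every $x$, all zeros of $w(\cdot,x)$ are simple.
\end{lem}

\begin{proof}
The function $e_+-\phi$ has the same regularity as $\eta$, so \eqref{reg}
holds for $w$. Also $w_t=\Delta w+V_0w$, where $V_0$ is bounded and has
continuous derivatives of all orders in $(t,x')$. Consider the countable
family of $C^1$ functions $\partial_t^j\partial_{x'}^\alpha\partial_{x_1}^iw$
with $i\le1$. There is a null set of $x$ outside which the following holds. If
two members $v_1,v_2$ of the family vanish at $(t,x)$, then at that point
\be\label{sard}
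\partial_tv_1=0\ \Longrightarrow\ \nabla v_1=0,\qquad\mbox{and}\qquad
\partial_tv_1\,\nabla v_2=\partial_tv_2\,\nabla v_1.
\ee
Indeed, a point violating the first property is critical for the projection to
$\R^n$ of the $C^1$ hypersurface $\{v_1=0,\ \nabla v_1\ne0\}$, and Sard's
theorem applies. The points violating the second lie on a $C^1$ manifold of
dimension $n-1$. Fix $x$ outside the null set, and let $w(t,x)=0$.

Suppose the zero has finite order $m\ge2$ in $t$, and put
$v=\partial_t^{m-2}w$. At $(t,x)$ we have $v=v_t=0\ne v_{tt}$. Differentiating
the equation in $t$ gives $\Delta v=0$ and $\Delta v_t=v_{tt}$ there. By the
first part of \eqref{sard}, $\nabla v=0$. The second part, for $v_t$ and
$v_{x_i}$, gives $v_{tt}v_{x_ix_i}=v_{tx_i}^2$. Summing over $i$ yields
$\nabla v_t=0$. The second part, now for $v_t$ and $v_{tx_i}$, gives
$v_{tt}v_{tx_ix_i}=0$. Thus $v_{tt}=\Delta v_t=0$, a contradiction.

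Suppose the zero has infinite order in $t$. By the first part of \eqref{sard}
and induction on $|\alpha|$, every $v=\partial_t^j\partial_{x'}^\alpha w$
satisfies $v=v_{x_1}=0$ at $(t,x)$. Restrict these functions to the line
through $(t,x)$ in the $x_1$ direction, with coordinate $\tau$ centered at
that point. By the equation, each $v_{x_1x_1}$ is a finite linear combination
of such functions $v$, with continuous coefficients. So if all of them are
$O(|\tau|^k)$, then all are $O(|\tau|^{k+2})$. Hence they vanish to infinite
order on the line. By Taylor's formula in $(t,x')$, $w$ vanishes to infinite
order at $(t,x)$. Poon's theorem gives $w\equiv0$, contrary to $e_-\ne e_+$.
\end{proof}

\begin{lem}\label{meln}
We have $\int_\R\zeta\,dt\ne0$.
\end{lem}

\begin{proof}
Suppose the integral vanishes, and take $B$ from Lemma \ref{far}. Following
the idea of \cite{bp}, we obtain a contradiction from the behavior near the
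limiting equilibrium. The nonzero continuous functions $\chi$ and $e_+-e_-$
satisfy $|\Delta v|\le c|v|$. By elliptic unique continuation, neither vanishes
on an open set. So we can fix $x\in B$ such that $\chi(x)\ne0$,
$e_-(x)\ne e_+(x)$, and all zeros of $w(t)=\xi(t,x)-e_+(x)$ are simple. Write
$\zeta(t)$ for $\zeta(t,x)$. After a change of sign, Lemma \ref{asym} gives
$\zeta(t)\ge ce^{-\nu t}$ for $t\ge T_0$.

For $T\ge T_0$ with $w(T)\ne0$, let $\mu_T$ be the image under $w$ of the
positive measure $\zeta\,dt$ on $[T,\infty)$. By Lemma \ref{far}, $-\mu_T$ is
the image of $\zeta\,dt$ on $(-\infty,T]$. Since $w(-\infty)\ne0$, the
function $w$ has finitely many zeros on that half-line. They are simple and
interior, and $w$ is bounded away from zero outside any neighborhood of them.
Hence $\mu_T$ has a $C^\infty$ density near $0$.

If $w'(t_1)=0$ for some $t_1>T$, then
$\mu_T([w(t_1)-\delta,w(t_1)+\delta])\ge c\sqrt\delta$ for small $\delta$.
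This is impossible when $w(t_1)$ is close to $0$. Therefore $w$ is eventually
strictly monotone. Increasing $T$, we may assume that $\mu_T$ is supported on
one side of $0$. Its smooth density then vanishes to infinite order at $0$. On
the other hand, \eqref{decay} gives $|w(t)|\le\delta$ for
$t\ge\gamma^{-1}\log(c/\delta)$. So
$\mu_T([-\delta,\delta])\ge c\delta^{\nu/\gamma}$ for small $\delta$, a
contradiction.
\end{proof}

We conclude with the parametric transversality theorem \cite{sma},
\cite[Chapter 5]{hen05}, in the following form. Let $\mathcal F(u,g_0)$ be a
$C^\infty$ map from an open subset of a product of two separable Banach spaces
to a Banach space. Suppose that, at each zero of $\mathcal F$, the operator
$D_u\mathcal F$ is Fredholm and $D\mathcal F$ is onto. Then, for a residual set
of $g_0$, $D_u\mathcal F$ is onto at every zero $(u,g_0)$.

\begin{thm}\label{dense}
Suppose \eqref{f1}--\eqref{f5} hold. Then the force \eqref{rough} belongs to
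$\G$ for a residual set of $g_0\in L^2$. In particular, $\G$ is dense in $L^2$.
\end{thm}

\begin{proof}
By \eqref{f5}, $u\mapsto f(\cdot,u)-f(\cdot,0)$ is a $C^\infty$ map on $Y$.
Also $g+f(\cdot,0)\in Y$, and Lemma \ref{comp} excludes blow-up in $Y$. Hence
$(u,g_0)\mapsto S_gu$ is $C^\infty$ from $Y\times L^2$ to $Y$
\cite[Section 3.4]{hen}. For $u\in Y$, the operator $DS_g(u)$ maps $L^2$
boundedly into $Y$, locally uniformly in $u$. The operator $DS_g(u)-E$ is
compact on $Y$, because it is compact on $L^2$ and bounded from $Y$ to
$W^{1,\infty}$. In particular, at a hyperbolic equilibrium $e$, the spectrum
of $DS_g(e)$ in $Y$ does not meet the unit circle.

\emph{Step 1: equilibria.} Consider $\mathcal F(u,g_0)=u-S_gu$. Its
derivative in $u$ is Fredholm of index zero. Suppose $\ell\in Y^*$ annihilates
the range of $D\mathcal F$ at a zero $(e,g_0)$. Then
$\ell=\ell\circ DS_g(e)$, so $\ell$ is given by a function $\zeta_0\in L^2$ in
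the kernel of $a(\cdot,e)-L$. The derivative in $g_0$ gives
$(\zeta_0,e^{-L}v)=0$ for all $v\in L^2$, whence $\ell=0$. The range is
closed, so $D\mathcal F$ is onto. Thus all equilibria are hyperbolic for a
residual set of $g_0$. They are then isolated, and so finite in number. By
\eqref{energy}, every orbit in $\A$ converges to equilibria as
$k\to\pm\infty$.

\emph{Step 2: the Fredholm property.} Let $\mathcal Y$ be the separable Banach
space of sequences $(u_k)_{k\in\Z}$ in $Y$ having limits $u_{\pm\infty}$, with
the supremum norm. Define
\[
\mathcal F(u,g_0)=(u_k-S_gu_{k-1})_{k\in\Z}\in\mathcal Y
\]
on the open set where both operators $I-DS_g(u_{\pm\infty})$ are invertible.
A zero of $\mathcal F$ is an orbit $u_k=\xi(k)$ in $\A$ joining hyperbolic
equilibria $e_\pm$. At such a zero, $\cL=D_u\mathcal F=I-\sigma(E+K)$, where
$(\sigma w)_k=w_{k-1}$ and $(Kw)_k=(DS_g(u_k)-E)w_k$. Put
\[
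K_\pm=DS_g(e_\pm)-E,\qquad G=(I-\sigma E)^{-1}\sigma=\sum_{j\ge0}E^j\sigma^{j+1},
\]
and let $\Pi$ be multiplication by $1_{k\ge0}$. The operators
$T_\pm=I-GK_\pm=(I-\sigma E)^{-1}(I-\sigma DS_g(e_\pm))$ are invertible, by
hyperbolicity. The operators $K-K_+\Pi-K_-(I-\Pi)$ and $(\Pi G-G\Pi)K_\pm$
are compact, being norm limits of matrices with finitely many nonzero entries,
all compact. So, modulo compact operators, $\Pi$ commutes with $T_\pm$, and
$(I-\sigma E)^{-1}\cL=I-GK$ equals $T_+\Pi+T_-(I-\Pi)$ and has the inverse
$T_+^{-1}\Pi+T_-^{-1}(I-\Pi)$. Hence $\cL$ is Fredholm.

\emph{Step 3: surjectivity.} Suppose $\ell\in\mathcal Y^*$ annihilates the
range of $D\mathcal F$. On the subspace $\mathcal Y_0$ of null sequences,
$\ell(w)=\sum_k\zeta_k(w_k)$ with $\sum_k\|\zeta_k\|_{Y^*}<\infty$. Applying
$\ell\circ\cL$ to finitely supported sequences gives
$\zeta_k=\zeta_{k+1}\circ DS_g(u_k)$. So $\zeta_k=\zeta(k)$ for a solution
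$\zeta$ of \eqref{adj} that is bounded in $L^2$. The series defines a
functional on all of $\mathcal Y$ that vanishes on the range of $\cL$. Since
$I-DS_g(e_\pm)$ are invertible, $\mathcal Y=\mathcal Y_0+\cL\mathcal Y$, and
the series represents $\ell$ everywhere. By Duhamel's formula, the derivative
in $g_0$ now gives
\[
\int_\R(\zeta(t),e^{-L}v)\,dt=0\quad\mbox{for all }v\in L^2.
\]
Thus $\int\zeta\,dt=0$, and Lemma \ref{meln} forces $\zeta=0$. Hence $\ell=0$
and $D\mathcal F$ is onto.

It follows that, for a residual set of $g_0$, every orbit in $\A$ joins
hyperbolic equilibria and its operator $\cL$ is onto. A bounded solution of
\eqref{adj} along such an orbit decays exponentially, by Lemma \ref{asym}. It
therefore defines a functional annihilating the range of $\cL$, and must be
zero. This is (T).
\end{proof}

\section{Convergence rate of random attractors for Reaction-Diffusion
equations on $\R^n$}

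We can now prove the main result.

\begin{thm}\label{main}
Let $g\in L^2(\R^n)$, $h\in H^2(\R^n)\cap W^{2,p}(\R^n)$, and suppose
\eqref{f1}--\eqref{f3} hold.
\begin{itemize}
\item[\rm(i)] For every $\omega\in\Omega$,
$\dist_{L^2\cap L^p}(\A_\epsilon(\omega),\A)\to0$ as $\epsilon\to0$.
\item[\rm(ii)] If \eqref{f4} holds and $g\in\G$, then there is a finite random
variable $R$ with Gaussian tails such that
\[
\dist_{L^2\cap L^p}(\A_\epsilon(\omega),\A)\le\epsilon R(\omega)
\quad\mbox{for all }\epsilon>0\mbox{ and }\omega\in\Omega.
\]
\item[\rm(iii)] If \eqref{f4} and \eqref{f5} hold, then $\G$ is open and dense
in $L^2(\R^n)$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions \eqref{a1} and \eqref{a2} follow from \eqref{diss} and Lemma
\ref{comp}. Under \eqref{f4}, Lemma \ref{diff} gives \eqref{a3}. So Theorem
\ref{abstract} proves (i) and (ii) in the norm of $L^2$.

Any $u\in\A_\epsilon(\omega)$ has the form
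$u=\Phi_\epsilon(1,\theta_{-1}\omega,u_0)$ with
$u_0\in\A_\epsilon(\theta_{-1}\omega)$. Let $\tilde u_0$ be a point of $\A$
nearest to $u_0$. Since $e^{-L}$ maps $L^2$ boundedly into $L^2\cap L^p$,
Lemma \ref{comp} gives
\[
\|u-S\tilde u_0\|_{L^2\cap L^p}
\le c\,d_\epsilon(\theta_{-1}\omega)+c\,\epsilon M_1(\theta_{-1}\omega).
\]
As $S\tilde u_0\in\A$, this proves (i) and (ii). Part (iii) is Lemma
\ref{open} together with Theorem \ref{dense}.
\end{proof}

We turn to the sharpness of (ii). The first step is to show that the chords of
$\A$ avoid most directions, by the classical logarithmic convexity method
\cite{an}.

\begin{lem}\label{chord}
Suppose \eqref{f1}--\eqref{f5} hold and $g\in\G\cap L^\infty$. Then there is
$K_0$ such that $\|\Delta(u-\tilde u)\|_\infty\le K_0\|u-\tilde u\|$ for all
$u,\tilde u\in\A$.
\end{lem}

\begin{proof}
By (T), the equilibria are hyperbolic, hence finite in number. Outside any
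neighborhood of them, $\|Su-u\|$ has a positive lower bound on $\A$. By
\eqref{energy}, a complete solution $\xi$ in $\A$ lies outside that
neighborhood at a uniformly bounded number of integer times. The numbers
$n_k=\|\xi_t(k)\|^2$ are uniformly bounded, by \eqref{dom} and
\eqref{energy}, and $\xi_t(k+1)=DS(\xi(k))\xi_t(k)$. So \eqref{three} and
\eqref{maxp} apply between the exceptional times and give
$\sum_k\sqrt{n_k}\le c$. By \eqref{dom},
\be\label{length}
\sup_t\|\xi_t\|_\infty+\int_\R\|\xi_t\|_\infty dt\le c,
\ee
with $c$ independent of $\xi$.

Let $w$ be the difference of two complete solutions in $\A$, with $w(0)\ne0$.
Then $w(t)\ne0$ for $t\le0$, and $w_t+Lw=Vw$ with $V$ as in \eqref{pot}. By
\eqref{f5}, $V$ is bounded and $V_t$ satisfies \eqref{length}. For $t\le0$,
the quotient
\[
\Lambda(t)=\frac{((L-V)w,w)}{\|w\|^2}=-\frac d{dt}\log\|w\|
\]
satisfies
\[
\frac{d\Lambda}{dt}=-\frac{2\|(L-V-\Lambda)w\|^2+(V_tw,w)}{\|w\|^2}\le\|V_t\|_\infty.
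\]
Since $w$ is bounded, $\liminf_{t\to-\infty}\Lambda(t)\le0$. Hence
$\Lambda\le c$ and $\|w(-3)\|\le c\|w(0)\|$. By \eqref{dom},
$\|w(t)\|_\infty\le c\|w(0)\|$ on $[-2,0]$. Interior $L^q$ estimates, first
for $w$ and then for the equation $(w_t)_t+Lw_t=Vw_t+V_tw$, give
$\|w_t(0)\|_\infty\le c\|w(0)\|$. The lemma follows from
$\Delta w=w_t+(\lambda-V)w$.
\end{proof}

By Brownian scaling, the event
\[
\Omega_\tau=\{\omega:\ |\omega(\tau)|\ge\sqrt\tau,\ M_\tau(\omega)\le2\sqrt\tau\}
\]
has a positive probability that does not depend on $\tau>0$. Denote it by
$2\pi_0$.

\begin{thm}\label{lower}
Suppose \eqref{f1}--\eqref{f5} hold and $g\in\G\cap L^\infty$. Then, for every
$h$ in an open and dense subset of $H^2\cap W^{2,p}$, there is $c_1>0$ such
that
\[
\PP\big(\dist_{L^2}(\A_\epsilon,\A)\ge c_1\epsilon\big)\ge\pi_0
\quad\mbox{for all }0<\epsilon\le1.
\]
In particular, $\EE\dist_{L^2}(\A_\epsilon,\A)$ lies between two positive
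multiples of $\epsilon$.
\end{thm}

\begin{proof}
The set $\Sigma=\{v\in L^2:\|\Delta v\|_\infty\le K_0\|v\|\}$ is closed in
$L^2$ and stable under scalar multiplication. Its intersection with
$H^2\cap W^{2,p}$ lies in a proper linear subspace, so it has an open and
dense complement there. Let $h$ belong to this complement, and let
$\kappa_0>0$ be the $L^2$ distance from $h$ to $\Sigma$.

Let $\tau\le1$ and $\omega\in\Omega_\tau$. Choose $u_0\in\A$ within distance
$d_\epsilon(\omega)$ of a point of $\A_\epsilon(\omega)$. For $0\le t\le\tau$,
put
\[
u=\Phi_\epsilon(t,\omega,u_0),\quad\tilde u=\Phi(t)u_0,\quad
z=\epsilon\omega(t)h,\quad w=u-\tilde u-z.
\]
Then $w_t+Lw=V(w+z)-Lz$ and $w(0)=0$. Since $\A$ is bounded in $L^p$, Lemma
\ref{comp} and \eqref{f4} give $\|V(t)\|_r\le c$. Moreover,
\[
V(w+z)w\le\beta(w+z/2)^2+\tfrac14|V|z^2.
\]
Hence $\frac d{dt}\|w\|^2\le c\|w\|^2+c\epsilon^2\tau$, and
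$\|w(\tau)\|\le c\epsilon\tau$. By invariance and \eqref{lip},
$d(u(\tau))\le e^\beta d_\epsilon(\omega)+d_\epsilon(\theta_\tau\omega)$.
Since $\tilde u(\tau)\in\A$ and $\A-\A\subseteq\Sigma$ by Lemma \ref{chord},
\[
\kappa_0\epsilon\sqrt\tau\le\dist(\{z(\tau)\},\Sigma)
\le e^\beta d_\epsilon(\omega)+d_\epsilon(\theta_\tau\omega)+c\epsilon\tau.
\]
Fix $\tau$ so small that $c\sqrt\tau\le\kappa_0/2$. On $\Omega_\tau$, one of
$d_\epsilon$ and $d_\epsilon\circ\theta_\tau$ is then at least $c_1\epsilon$,
for some $c_1>0$ independent of $\epsilon$ and $\omega$. These two variables
have the same law, and the theorem follows.
\end{proof}

Finally, we show that an exceptional set of forces is unavoidable.

\begin{thm}\label{slow}
Let $n\ge1$, $\lambda>0$, $p=4$ and $g=0$. There is a Schwartz function $h$
with the following properties.
\begin{itemize}
\item[\rm(i)] For some $f$ satisfying \eqref{f1}--\eqref{f5}, we have
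$\PP(\dist_{L^2}(\A_\epsilon,\A)\ge c\sqrt\epsilon)\ge\pi_0$ for
$0<\epsilon\le1$.
\item[\rm(ii)] Let $\varrho(\epsilon)>0$ tend to zero as $\epsilon\to0$. Then
for some smooth $f$ satisfying all the hypotheses of \cite{wan}, we have
$\PP(\dist_{L^2}(\A_\epsilon,\A)\ge\varrho(\epsilon))\ge\pi_0$ for all small
$\epsilon$.
\end{itemize}
\end{thm}

\begin{proof}
Take a nonzero, nonnegative $h_0\in C_c^\infty(\R^n)$ such that the positive
function $h=L^{-1}h_0$ is at most $1$. Let $b=h_0/h\in C_c^\infty$. Since
$(L-b)h=0$ and $h>0$, the operator $L-b$ is nonnegative. Let $\sigma$ and
$\gamma$ be smooth odd functions such that $0\le\sigma'\le1$, $\sigma(s)=s$
for $|s|\le1$, $\gamma$ is strictly increasing, and $\gamma(s)=s^3$ for
$|s|\ge1$. Define
\[
f(x,s)=b(x)\sigma(s)-h(x)^3\gamma(s/h(x)).
\]
Conditions \eqref{f1}--\eqref{f4} hold with $\psi_1=\frac12b^2+h^4$,
$\psi_2=b^{3/2}+h^3$ and $\psi_4=b+ch^2$. If $\sigma$ is bounded, then also
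$|\nabla_xf|\le c(|\nabla b|+h^2|\nabla h|)$, so all the hypotheses of
\cite{wan} are met.

The function $\Gamma(x,s)=b(x)s-f(x,s)$ is strictly increasing in $s$, and
$\Gamma(x,sh)=h^3\gamma(s)$ for $|s|\le1$. In particular, $\|u\|$ decreases
strictly along nonzero deterministic solutions, so $\A=\{0\}$. Equation
\eqref{veq} reads $v_t+(L-b)v=-\Gamma(x,v+\epsilon\omega h)$. By monotonicity,
\[
\frac12\frac d{dt}\|v\|^2\le-(\Gamma(\cdot,\epsilon\omega h),v)
\le\gamma(\epsilon|\omega(t)|)\,\|h\|\,\|v\|
\quad\mbox{as long as }\epsilon|\omega(t)|\le1.
\]
Define $\rho=\rho(\epsilon)\in(0,1]$ by $\rho\gamma(\rho)=\epsilon^2$, and let
$\tau=\rho^2/(4\epsilon^2)$. On $\Omega_\tau$ we have $\epsilon M_\tau\le\rho$
and $\epsilon|\omega(\tau)|\ge\rho/2$. Since $\tau\gamma(\rho)=\rho/4$, we get
$\|v(\tau)\|\le\|v(0)\|+\frac14\rho\|h\|$. Taking
$v(0)\in\A_\epsilon(\omega)$ gives
\[
\tfrac12\rho\|h\|\le\|\epsilon\omega(\tau)h\|
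\le d_\epsilon(\theta_\tau\omega)+d_\epsilon(\omega)+\tfrac14\rho\|h\|.
\]
Therefore $\PP(d_\epsilon\ge\frac18\rho(\epsilon)\|h\|)\ge\pi_0$.

For (i), take $\sigma(s)=s$ and $\gamma(s)=s^3$. Then $f=bs-s^3$ and
$\rho=\sqrt\epsilon$. For (ii), take $\sigma$ bounded. For small $\epsilon$,
choose a continuous, strictly increasing function
$\varrho_1\ge8\varrho/\|h\|$ with $\varrho_1(0)=0$. Then choose $\gamma$ so
flat at $0$ that $\gamma(\varrho_1(\epsilon))\le\epsilon^2$ for small
$\epsilon$. This gives $\rho(\epsilon)\ge\varrho_1(\epsilon)$, and (ii)
follows.
\end{proof}

\end{document}
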